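\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}

\title{A short proof of the characterization of \\ mappings with bounded compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii and Nicolau found six equivalent descriptions of the analytic self-maps of the disk with bounded compression. We give a shorter and more elementary proof of their theorem. One estimate for circular means, obtained by iterating the Cauchy--Schwarz inequality, controls geodesic rays, Aleksandrov--Clark measures, zeros and critical points. An explicit conformal metric replaces the appeal to Seip's work on densities.
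\end{abstract}

\section{Introduction}

Let $\D$ be the unit disk, equipped with the metric $\lambda_\D(z)|dz|$ of curvature $-1$, where $\lambda_\D(z) = 2/(1-|z|^2)$. Distances, balls, diameters and area in this metric are denoted by $d_h$, $B_h$, $\diam_h$ and $A_h$. We put
$$
\phi_z(w) = \frac{z+w}{1+\overline z w}, \qquad \rho(z,w) = |\phi_z^{-1}(w)|.
$$
For an analytic map $F:\D\to\D$, set $\lambda_F = 2|F'|/(1-|F|^2)$, so that $\lambda_F \le \lambda_\D$ by the Schwarz lemma. Zeros and critical points are always counted with multiplicity.

All arcs $I \subset \T$ have length $|I|<1/2$. The Carleson square over $I$ and its center are
$$
Q_I = \{ r\xi : \xi \in I,\ 1-|I| < r < 1\}, \qquad z_I = (1-|I|/2)\,\xi_I,
$$
where $\xi_I$ is the midpoint of $I$. Every point with $3/4<|z|<1$ is a center. To treat measures on the circle and in the disk together, we write
$$
K(z,w) = \frac{1-|z|^2}{|1-\overline z w|^2}, \qquad
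P\nu(z) = \int K(z,w)\,d\nu(w), \qquad
\av{\nu}{I} = \frac{\nu(Q_I \cup I)}{|I|}
$$
for any finite positive measure $\nu$ on $\overline\D$. An arc $I$ is {\em heavy} for $\nu$ if $\av{\nu}{I} \ge P\nu(z_I)/100$. We say that $\nu$ {\em has gaps} if for each $\varepsilon>0$ there is a $\delta>0$ such that every heavy arc $I$ contains an arc $J$ with
$$
|J| \ge \delta |I| \qquad\text{and}\qquad \av{\nu}{J} \le \varepsilon \av{\nu}{I}.
$$
In this notation, the main theorem of O.~Ivrii and A.~Nicolau \cite{IN} reads as follows.

\begin{theorem}
\label{main}
For an analytic map $F:\D\to\D$, the six statements below are equivalent.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item Bounded compression: $\inf_{z\in\D} \diam_h F(B_h(z,1)) > 0$.

\item Hyperbolic descent: To each $\varepsilon \in (0,1)$ corresponds an integer $N\ge1$ such that every arc $I$ contains an arc $J$ with $|J| = 2^{-N}|I|$ and
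$$
1-|F(z_J)| \le \varepsilon\,(1-|F(z_I)|).
$$

\item Quasigeodesic condition: For some $0<s\le 1$ and $C>0$, every point of $\D$ is the initial point of a geodesic ray $\gamma$ on which
$$
d_h(F(w_1),F(w_2)) \ge s\,d_h(w_1,w_2) - C, \qquad w_1,w_2\in\gamma.
$$

\item Aleksandrov--Clark measures: The measure $\mu_\alpha$ has gaps for some (equivalently, for every) $\alpha \in \T$.

\item Zero sets: $F$ is a Blaschke product, and $\sigma = \sum_{F(a)=0}(1-|a|^2)\delta_a$ is a Carleson measure which has gaps.

\item Critical points: $F$ is a maximal Blaschke product, its critical set $\mathcal C$ is quasi-separated, and $D^+(\mathcal C)<1$.
\end{enumerate}
\end{theorem}

The following remarks supply the remaining definitions and relate our proof to earlier work.

\begin{enumerate}[wide]
\item {\bf Measures.} The Aleksandrov--Clark measure $\mu_\alpha$ is the measure on $\T$ whose Poisson integral $P\mu_\alpha$ is the positive harmonic function
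$$
u_\alpha(z) = \operatorname{Re} \frac{\alpha+F(z)}{\alpha-F(z)} = K(F(z),\alpha).
$$
The Carleson condition in (5) means that $\sup_I \av{\sigma}{I}<\infty$.

\item {\bf Separation and density.} A set $\mathcal C$ is {\em quasi-separated} if the number of its points in $B_h(z,1)$ is bounded independently of $z$. Seip's {\em uniform upper density} \cite{Seip} is
$$
D^+(\mathcal C) = \limsup_{r\to1}\ \sup_{z\in\D}\ \frac{1}{\log\frac1{1-r}} \sum_{\substack{c\in\mathcal C \\ 1/2<\rho(z,c)<r}} \bigl(1-\rho(z,c)\bigr).
$$

\item {\bf Maximal Blaschke products.} A Blaschke product $F$ is {\em maximal} if $\lambda_G\le\lambda_F$ for every analytic $G:\D\to\D$ with the same critical set. These maps arise from M.~Heins' construction, by Perron's method, of the largest metric of curvature at most $-1$ with prescribed zeros. We use the extremal property in that form; see \cite[Theorem 13.1]{Heins} and \cite[Theorems 2.2(a) and 2.5]{KR}, where the curvature is normalized to be $-4$.

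\begin{theorem}[Heins]
\label{heins}
Let $F$ be a maximal Blaschke product and $\lambda = |F'|e^{\psi}$, where $\psi$ is a smooth real function on $\D$. If $\Delta\psi \ge \lambda^2$, then $\lambda\le\lambda_F$.
\end{theorem}

This classical statement involves neither densities nor compression, and Heins' theory is also assumed in \cite{IN}. We need it once. Everything else that we use is textbook material.

\item {\bf Comparison with the original proof.} The only earlier proof of Theorem \ref{main} known to us is the one in \cite{IN}. We simplify it in four places.
\begin{itemize}
\item In \cite{IN}, Conditions (2), (4) and the bound $D^+<1$ come from three separate area integral computations. Here they all follow from Lemma \ref{decay}.
\item The implications $(4)\Rightarrow(1)$ and $(5)\Rightarrow(1)$ rest there on two lower bounds for oscillating kernels and on factoring $F$ into interpolating Blaschke products. We use one comparison of positive kernels, Lemma \ref{kernel}.
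\item Maximality is deduced there from a rigidity theorem for inner functions, proved with Kato's inequality and a theorem on square functions. We use the maximum principle.
\item For $(6)\Rightarrow(1)$, the essential step there is \cite[Lemma 4.1]{Seip}, which provides an analytic function with prescribed zeros and growth. We do not need such a function.
\end{itemize}

\item {\bf Sources of the ideas.} From \cite{IN} we keep the use of normal families, the nested squares in $(2)\Rightarrow(3)$, the case distinction in Lemma \ref{oscillation}, the passage from (2) to the gaps of $\sigma$, and the counting of critical points by Jensen's formula. Gaining a fixed factor at each scale by taking square roots is a device of S.~Kakutani \cite{Kakutani}, also used by J.~Bourgain \cite{Bourgain}. A splitting of the Poisson integral like that of Lemma \ref{kernel} occurs in Nicolau's paper \cite{Nicolau} on contractive maps. So does the comparison of $P\sigma$ with $\log|F|^{-2}$, for which see also \cite{Bishop}. Section \ref{sec:max} is a variant of Ahlfors' argument \cite{Ahlfors}, with compactness in the role of the Omori--Yau maximum principle. In Section \ref{sec:crit}, we subtract from a potential its invariant average. This idea is taken from B.~Berndtsson and J.~Ortega-Cerd\`a \cite{BO}, who used it to build weights for the $\overline\partial$-equation. Theorem \ref{heins} is applied to a different test metric in \cite{KMR}.
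\end{enumerate}

Below, $m$ is normalized Lebesgue measure on $\T$. The constants implicit in $\lesssim$, $\asymp$ and $O(1)$ may depend on $F$, but not on points, arcs, radii or $\alpha$.

\section{Preliminary estimates}

Differentiating in $z$ gives $|\nabla \log K(z,w)| = \lambda_\D(z)\,|\phi_z^{-1}(w)| \le \lambda_\D(z)$. This yields Harnack's inequality
\begin{equation}
\label{eq:harnack}
K(z,w) \le e^{d_h(z,z')} K(z',w), \qquad z,z'\in\D,\quad w\in\overline\D,
\end{equation}
which passes to every $P\nu$ by integration.

To view $F$ from a point $z \in \D$, we form $F_z = \phi_{F(z)}^{-1}\circ F\circ\phi_z$. Let $\mathscr F$ be the closure of $\{F_z : z\in\D\}$ under locally uniform convergence. It is a compact family of self-maps of $\D$ fixing the origin. We call a sequence $z_n \in \D$ {\em flat} if $|z_n|\to1$ and $\diam_h F(B_h(z_n,R))\to0$ for every $R>0$.

\begin{lemma}
\label{compact}
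The following are equivalent: $F$ has bounded compression; $\mathscr F$ contains no constant; there is no flat sequence.
\end{lemma}

\begin{proof}
For each $R>0$, the functional $f\mapsto\diam_h f(B_h(0,R))$ is continuous on $\mathscr F$, vanishes only if $f\equiv0$, and takes the value $\diam_h F(B_h(z,R))$ at $F_z$. Hence (1) fails if and only if $F_{z_n}\to0$ for some sequence $z_n$. If $|z_n|\to1$, such a sequence is flat. Otherwise $F$ is constant, and any sequence tending to the circle is flat. Conversely, a flat sequence violates (1).
\end{proof}

The next lemma is our main tool.

\begin{lemma}
\label{decay}
If $F$ has bounded compression, there is a $\beta>0$ such that for all $z\in\D$, $\alpha\in\T$ and $0<r<1$,
\begin{align}
\label{eq:decay-u}
\int \sqrt{u_\alpha(\phi_z(r\zeta))}\,dm(\zeta) &\lesssim (1-r)^\beta \sqrt{u_\alpha(z)},\\
\label{eq:decay-F}
\int \sqrt{1-|F_z(r\zeta)|^2}\,dm(\zeta) &\lesssim (1-r)^\beta.
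\end{align}
The second estimate also holds with $F$ in place of $F_z$.
\end{lemma}

\begin{proof}
Let $M_tV(z)$ denote the mean of a function $V$ over the hyperbolic circle of radius $t$ about $z$. For $f\in\mathscr F$ and $\alpha\in\T$, the positive harmonic function $K(f,\alpha)$ equals $1$ at the origin. It is not constant, so it is not constant on any circle. The Cauchy--Schwarz inequality is therefore strict:
$$
M_1\sqrt{K(f,\alpha)}\,(0) < 1.
$$
As $\mathscr F\times\T$ is compact, the left side is at most $e^{-\beta}$ for some $\beta>0$ independent of $f$ and $\alpha$. The transformation rule for the Poisson kernel reads
\begin{equation}
\label{eq:cocycle}
u_\alpha\circ\phi_z = u_\alpha(z)\,K(F_z,\alpha'), \qquad \alpha' = \phi_{F(z)}^{-1}(\alpha).
\end{equation}
Thus $V=\sqrt{u_\alpha}$ satisfies $M_1V\le e^{-\beta}V$ on all of $\D$. Iterating, we get $M_1^nV\le e^{-\beta n}V$.

Now $M_1^nV(z)$ is the integral of $V$ against a probability measure which is carried by $\overline{B_h(z,n)}$ and is invariant under hyperbolic rotations about $z$. In other words, it is an average of the numbers $M_sV(z)$, $0\le s\le n$. Since $V$ is superharmonic, $M_sV(z)$ is non-increasing in $s$. Consequently,
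$$
M_tV(z) \le M_1^{\lfloor t\rfloor}V(z) \le e^{-\beta(t-1)}V(z), \qquad t>0.
$$
Taking $t=\log\frac{1+r}{1-r}$ gives \eqref{eq:decay-u}. Estimate \eqref{eq:decay-F} follows from \eqref{eq:cocycle}, because $1-|w|^2\le4K(w,\alpha')$. Finally, $1-|F|^2\asymp1-|F_0|^2$.
\end{proof}

\section{Hyperbolic descent and geodesic rays}

In this section, we prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. The point is that a fixed proportion of every large hyperbolic circle about $z_I$ lies inside $Q_I$.

\begin{lemma}
\label{descent}
Suppose that $F$ has bounded compression. For every $\alpha\in\T$, arc $I$ and integer $N\ge2$, there is an arc $J\subset I$ with $|J|=2^{-N}|I|$ and
$$
u_\alpha(z_J) \lesssim 4^{-\beta N}u_\alpha(z_I),
$$
where the implicit constant does not depend on $N$.
\end{lemma}

\begin{proof}
After a rotation, $z=z_I=1-h$ with $h=|I|/2<1/4$. By \eqref{eq:decay-u}, there is a point $w$ with $|w|=1-2^{-N}$ and $|\arg w|\le1/4$ such that $p=\phi_z(w)$ satisfies $u_\alpha(p)\lesssim4^{-\beta N}u_\alpha(z)$. As $|1-w|\le1/2$ and $1\le|1+zw|\le2$,
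$$
|1-p| = \frac{h\,|1-w|}{|1+zw|}\le\frac h2, \qquad
1-|p|^2 = \frac{(1-z^2)(1-|w|^2)}{|1+zw|^2}\asymp2^{-N}h.
$$
Let $J$ be the arc of length $2^{-N}|I|$ with midpoint $p/|p|$. The first estimate gives $|\arg p|<3h/4$, so $J\subset I$. The second gives $d_h(p,z_J)=O(1)$, so $u_\alpha(z_J)\lesssim u_\alpha(p)$ by Harnack's inequality.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Given $I$, choose $\alpha\in\T$ with $|\alpha-F(z_I)|\ge1$. For the arc $J$ of Lemma \ref{descent},
$$
1-|F(z_J)| \le 4u_\alpha(z_J) \lesssim 4^{-\beta N}u_\alpha(z_I) \le 2\cdot4^{-\beta N}\bigl(1-|F(z_I)|\bigr).
$$
Any sufficiently large $N$ therefore works for all $I$ at once.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Fix the $N$ that corresponds to $\varepsilon=1/2$ and put $T=N\log2$. Given $z \in \D$, take an arc $I_0$ with $d_h(z,z_{I_0})=O(1)$. Repeated use of (2) produces arcs $I_0\supset I_1\supset\cdots$ with $|I_n|=e^{-nT}|I_0|$ such that $1-|F(z_{I_n})|$ drops by a factor of at least $2$ at each step. Since $\log(1-|w|)$ is $1$-Lipschitz for $d_h$,
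$$
d_h\bigl(F(z_{I_j}),F(z_{I_k})\bigr)\ge|j-k|\log2.
$$
Let $\xi$ be the common point of the arcs $\overline{I_n}$. Let $\gamma$ and $\gamma_0$ be the unit speed geodesic rays to $\xi$ from $z$ and from $|z_{I_0}|\xi$, respectively. The ray $\gamma_0$ is radial, so $d_h(\gamma_0(nT),z_{I_n})=O(1)$. The two rays have the same endpoint, so $d_h(\gamma(t),\gamma_0(t))\le d_h(\gamma(0),\gamma_0(0))=O(1)$. Hence $\gamma(t)$ is within bounded distance of $z_{I_n}$ for $n=\lfloor t/T\rfloor$. By the Schwarz lemma,
$$
d_h\bigl(F(\gamma(t)),F(\gamma(t'))\bigr)\ge|t-t'|/N-O(1),
$$
which is (3) with $s=1/N$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
If $R>(C+1)/s$, then $\diam_hF(B_h(z,R))\ge1$ for every $z$. Thus no sequence is flat, and Lemma \ref{compact} applies.
\end{proof}

\begin{remark}
Let $r_n=1-2^{-n}$. By Lemma \ref{decay}, the sum $\sum_n2^{\beta n/2}\sqrt{1-|F(r_n\zeta)|^2}$ is integrable, hence finite almost everywhere. Thus $\limsup_{r\to1}(1-|F(r\zeta)|)/(1-r)^\beta<\infty$ for almost every $\zeta$. In \cite{IN}, this H\"older estimate is derived from a law of the iterated logarithm.
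\end{remark}

\section{Aleksandrov--Clark measures}

In this section, we prove $(1)\Leftrightarrow(4)$. The two lemmas concern an arbitrary finite positive measure $\nu\ne0$ on $\overline\D$, so that they will serve for zero sets as well. We write $I/8$ for the arc concentric with $I$ of length $|I|/8$.

\begin{lemma}
\label{kernel}
For every arc $I$,
\begin{align}
\label{eq:box}
\av{\nu}{I} &\le 8\,P\nu(z_I),\\
\label{eq:two-point}
P\nu(z_{I/8}) &\le \tfrac47\,P\nu(z_I)+32\,\av{\nu}{I}.
\end{align}
\end{lemma}

\begin{proof}
We may assume that $z=z_I=1-h$ and $z'=z_{I/8}=1-h/8$, where $h=|I|/2<1/4$. If $w\in Q_I\cup I$, then $|1-zw|\le h+|1-w|\le4h$. For such $w$ we therefore have
$$
K(z,w)\ge\frac1{8|I|}, \qquad K(z',w)\le\frac2{1-z'}=\frac{32}{|I|}.
$$
For any other $w\in\overline\D$, either $|w|\le1-2h$ or $|\arg w|\ge h$. In both cases, $|1-z'w|\ge\sin h\ge z'-z$, and so $|1-zw|\le2|1-z'w|$. Since $1-z'^2\le(1-z^2)/7$, this gives $K(z',w)\le\frac47K(z,w)$. Integrating these bounds proves the lemma.
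\end{proof}

\begin{lemma}
\label{oscillation}
If $\nu$ has gaps, there is an $R>0$ such that
$$
\inf_{B_h(z,R)}P\nu \le \frac9{10}\sup_{B_h(z,R)}P\nu, \qquad 3/4<|z|<1.
$$
\end{lemma}

\begin{proof}
Write $z=z_I$. If $I$ is not heavy, then $P\nu(z_{I/8})\le\frac9{10}P\nu(z_I)$ by \eqref{eq:two-point}, as $\frac47+\frac{32}{100}<\frac9{10}$. If $I$ is heavy, let $J\subset I$ be the arc obtained with $\varepsilon=1/1000$. If $J$ is not heavy, then $P\nu(z_{J/8})\le\frac9{10}P\nu(z_J)$ as before. If $J$ is heavy, then by \eqref{eq:box},
$$
P\nu(z_J)\le100\av{\nu}{J}\le\tfrac1{10}\av{\nu}{I}\le\tfrac8{10}P\nu(z_I).
$$
The distance from $z$ to each of these centers is bounded in terms of $\delta$ alone.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$]
Let $\alpha\in\T$ be arbitrary and let $I$ be heavy for $\mu_\alpha$. The arc $J$ of Lemma \ref{descent} satisfies
$$
\av{\mu_\alpha}{J}\le8u_\alpha(z_J)\lesssim4^{-\beta N}u_\alpha(z_I)\le100\cdot4^{-\beta N}\av{\mu_\alpha}{I}.
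$$
Given $\varepsilon$, take $N$ large and $\delta=2^{-N}$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
By \eqref{eq:harnack}, $|\log u_\alpha(z)-\log u_\alpha(w)|\le d_h(F(z),F(w))$. If some $\mu_\alpha$ has gaps, Lemma \ref{oscillation} shows that $\diam_hF(B_h(z,R))\ge\log\frac{10}9$ whenever $|z|>3/4$. Hence no sequence is flat.
\end{proof}

\section{Zero sets}

We now prove $(1)\Leftrightarrow(5)$. Note that $P\sigma(z)=\sum_{F(a)=0}(1-\rho(z,a)^2)$. The Blaschke product $B$ formed with the zeros of $F$ has $|B(z)|=\prod_{F(a)=0}\rho(z,a)$, and therefore
\begin{equation}
\label{eq:blaschke}
1-|B|^2\le P\sigma\le\log|B|^{-2}.
\end{equation}

\begin{proof}[Proof of $(1)\Rightarrow(5)$]
By the Riesz factorization, $\log|F|^{-2}=\log|B|^{-2}+H$ with $H\ge0$ harmonic. Thus $P\sigma+H\le\log|F|^{-2}$. By (1), there is an $\eta>0$ such that each ball $B_h(z,1)$ contains a point where $|F|\ge\eta$. Harnack's inequality then bounds $P\sigma+H$ by a constant $M$ on all of $\D$. In particular, $\sigma$ is a Carleson measure by \eqref{eq:box}. Moreover,
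\begin{equation}
\label{eq:upper}
P\sigma+H\le\min\bigl(M,\log|F|^{-2}\bigr)\lesssim1-|F|^2.
\end{equation}
Averaging over $|z|=r$ and using Lemma \ref{decay}, we find that $H(0)\lesssim(1-r)^\beta$ for every $r<1$. Hence $H\equiv0$ and $F$ is a Blaschke product.

By \eqref{eq:blaschke} and \eqref{eq:upper}, $P\sigma\asymp1-|F|$. If $I$ is heavy for $\sigma$ and $J$ is the arc given by (2), then
$$
\av{\sigma}{J}\le8P\sigma(z_J)\lesssim\varepsilon P\sigma(z_I)\le100\,\varepsilon\av{\sigma}{I},
$$
with a constant independent of $\varepsilon$. So $\sigma$ has gaps.
\end{proof}

\begin{proof}[Proof of $(5)\Rightarrow(1)$]
The averages $\av{\sigma}{I}$ are bounded, and every point with $|z|>31/32$ has the form $z_{I/8}$. Iterating \eqref{eq:two-point}, we see that $P\sigma$ is bounded, say by $M$. Since $F$ is a Blaschke product, Jensen's formula gives
$$
\int\log|F(\phi_z(\zeta/2))|\,dm(\zeta)=\sum_{F(a)=0}\log\max\bigl(\rho(z,a),\tfrac12\bigr)\ge-P\sigma(z)\ge-M,
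$$
where we used that $\log t\ge t^2-1$ on $[\frac12,1]$. Thus $|F|\ge e^{-M}$ somewhere on each circle $\{w:\rho(z,w)=1/2\}$.

Suppose that $z_n$ is a flat sequence. For any fixed $R$ and all large $n$, we then have $|F|\ge e^{-M}/2$ on $B_h(z_n,R)$. In particular, the hyperbolic distance from $z_n$ to the zeros of $F$ tends to infinity. It follows that, uniformly for $w\in B_h(z_n,R)$,
$$
P\sigma(w)=(1+o(1))\log|F(w)|^{-2}=(1+o(1))\log|F(z_n)|^{-2}.
$$
The first equality holds because $1-t^2\sim\log t^{-2}$ as $t\to1$. The second holds by flatness, because $\log\log t^{-2}$ is Lipschitz for $d_h$ on $[e^{-M}/2,1)$. This contradicts Lemma \ref{oscillation}.
\end{proof}

\section{Maximality}
\label{sec:max}

We have seen that a map with bounded compression is a Blaschke product. The next lemma shows that it is a maximal one.

\begin{lemma}
\label{maximal}
Suppose that $F$ has bounded compression. If $G:\D\to\D$ is analytic and $G'/F'$ has no poles, then $\lambda_G\le\lambda_F$.
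\end{lemma}

\begin{proof}
Choose points $z_n$ along which the continuous function $\lambda_G/\lambda_F$ tends to its supremum $S\in[0,\infty]$. Passing to a subsequence, we may assume that $F_{z_n}\to f$ and $G_{z_n}\to g$. By Lemma \ref{compact}, $f$ is not constant. The analytic functions $G_{z_n}'/F_{z_n}'$ converge uniformly on each circle $|w|=t$ which avoids the zeros of $f'$. By the maximum principle, they converge locally uniformly in $\D$. Hence $g'/f'$ is analytic, and
$$
\frac{\lambda_G}{\lambda_F}\circ\phi_{z_n}=\frac{\lambda_{G_{z_n}}}{\lambda_{F_{z_n}}}\ \longrightarrow\ q:=\biggl|\frac{g'}{f'}\biggr|\,\frac{1-|f|^2}{1-|g|^2}.
$$
It follows that $q\le q(0)=S<\infty$. If $S>1$, then near the origin $q>1$ and
$$
\Delta\log q=\lambda_g^2-\lambda_f^2=(q^2-1)\lambda_f^2\ge0.
$$
A subharmonic function with an interior maximum is constant, so $\lambda_f$ vanishes near the origin. This is impossible, since $f$ is not constant.
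\end{proof}

\section{Critical sets}
\label{sec:crit}

It remains to prove $(1)\Leftrightarrow(6)$.

\begin{proof}[Proof of $(1)\Rightarrow(6)$]
By (5) and Lemma \ref{maximal}, $F$ is a maximal Blaschke product. For $f\in\mathscr F$, consider the non-decreasing function
$$
L_f(r)=\int\log|f'(r\zeta)|\,dm(\zeta).
$$
The numbers $L_f(1/2)$ are bounded below on the compact family $\mathscr F$. Indeed, if $f_n\to f$ and $t \in (0,1/2)$ is chosen so that $f'\ne0$ on $|w|=t$, then $L_{f_n}(1/2)\ge L_{f_n}(t)\to L_f(t)>-\infty$.

Now take $f=F_z$, whose critical set is $\phi_z^{-1}(\mathcal C)$. The Schwarz lemma, the concavity of the logarithm and \eqref{eq:decay-F} give
$$
L_f(r)\le\log\frac1{1-r}+2\log\int\sqrt{1-|f(r\zeta)|^2}\,dm(\zeta)\le(1-2\beta)\log\frac1{1-r}+O(1).
$$
Let $n_z(t)$ be the number of $c\in\mathcal C$ with $\rho(z,c)<t$. By Jensen's formula, for $1/2<r<1$,
\begin{equation}
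\label{eq:count}
\int_{1/2}^rn_z(t)\,\frac{dt}t=L_f(r)-L_f(1/2)\le(1-2\beta)\log\frac1{1-r}+O(1).
\end{equation}
Taking $r=3/4$ bounds $n_z(1/2)$ uniformly in $z$. As $\rho(z,\cdot)<1/2$ on $B_h(z,1)$, the set $\mathcal C$ is quasi-separated. The disk $\{\rho(z,\cdot)<r\}$ can be covered by $O(1/(1-r))$ hyperbolic balls of radius $1$, so $(1-r)n_z(r)=O(1)$. Finally,
$$
\sum_{1/2<\rho(z,c)<r}\bigl(1-\rho(z,c)\bigr)\le(1-r)n_z(r)+\int_{1/2}^rn_z(t)\,dt,
$$
and \eqref{eq:count} yields $D^+(\mathcal C)\le1-2\beta$.
\end{proof}

For the converse, we divide $|F'|$ by a geometric mean of $|F'|/\lambda_\D$. The density condition will say that the resulting metric is negatively curved.

\begin{proof}[Proof of $(6)\Rightarrow(1)$]
As $r\to1$,
$$
\frac1{2\pi}\int_{1/2<|w|<r}(1-|w|)\,dA_h(w)=\int_{1/2}^r\frac{4t\,dt}{(1+t)^2(1-t)}\sim\log\frac1{1-r}.
$$
Fix $\kappa$ with $D^+(\mathcal C)<\kappa<1$, and then fix $r$ sufficiently close to $1$. Approximating $1-t$ from below on $(1/2,r)$ and normalizing, we obtain a smooth function $k\ge0$ with compact support in $(1/2,r)$ such that
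\begin{equation}
\label{eq:k}
\int k(\rho(z,w))\,dA_h(w)=1, \qquad 2\pi\sum_{c\in\mathcal C}k(\rho(z,c))\le\kappa, \qquad z\in\D.
\end{equation}
Define
$$
b=\log\frac{|F'|}{\lambda_\D}, \qquad v(z)=\int b(w)\,k(\rho(z,w))\,dA_h(w).
$$
Since $b$ is locally integrable, $v$ is smooth. We need two properties of $v$.

First, $\Delta b=2\pi\sum_{c\in\mathcal C}\delta_c-dA_h$ as distributions. The operator $\lambda_\D^{-2}\Delta$ is M\"obius invariant, so applying it to $k(\rho(z,w))$ in $z$ or in $w$ gives the same result. Therefore, by \eqref{eq:k},
\begin{equation}
\label{eq:laplacian}
\frac{\Delta v(z)}{\lambda_\D(z)^2}=2\pi\sum_{c\in\mathcal C}k(\rho(z,c))-1\le-(1-\kappa).
\end{equation}

Second, $v(z)$ is the mean of $b\circ\phi_z=\log|(F\circ\phi_z)'|-\log\lambda_\D$ with respect to a radial probability measure on $\{|w|<r\}$. The function $\log|(F\circ\phi_z)'|$ is subharmonic, and $\lambda_\D\le\lambda_\D(0)/(1-r^2)$ on this disk. Hence
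\begin{equation}
\label{eq:submean}
v(z)\ge b(z)+\log(1-r^2).
\end{equation}

Put $\varepsilon=(1-r^2)\sqrt{1-\kappa}$ and consider the metric
$$
\lambda=\varepsilon|F'|e^{-v}=\varepsilon e^{b-v}\lambda_\D.
$$
By \eqref{eq:submean} and \eqref{eq:laplacian}, $\lambda^2\le(1-\kappa)\lambda_\D^2\le-\Delta v$. Theorem \ref{heins}, with $\psi=\log\varepsilon-v$, gives $\lambda\le\lambda_F$. Cancelling $|F'|$, and using continuity at the critical points, we get
$$
2e^{v(z)}\ge\varepsilon\,(1-|F(z)|^2), \qquad z\in\D.
$$
As $v(z)$ is an average of $b$, there is a point $w$ with $\rho(z,w)<r$ and $b(w)\ge v(z)$. At this point,
$$
\frac{\lambda_F(w)}{\lambda_\D(w)}=\frac{2e^{b(w)}}{1-|F(w)|^2}\ge\varepsilon\,\frac{1-|F(z)|^2}{1-|F(w)|^2}\ge\varepsilon\,\frac{1-r}{1+r},
$$
by the Schwarz lemma and \eqref{eq:harnack} applied to $K(\cdot,0)$. Thus the maximum of $\lambda_{F_z}$ on $\{|w|\le r\}$ is bounded below by a positive constant independent of $z$. Hence $\mathscr F$ contains no constant, and $F$ has bounded compression by Lemma \ref{compact}. This completes the proof of Theorem \ref{main}.
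\end{proof}

\end{document}
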